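\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bm}{\mathbf m}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cohomology decomposition in all dimensions]{Cohomology decomposition
of almost complex and symplectic manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draghici, Li and Zhang proved that every almost complex structure on a
compact 4-manifold decomposes $H^2(M;\R)$ by type. We show that on a compact
manifold of any dimension, every almost complex structure is a $C^0$ limit of
structures which decompose the real cohomology by type in all degrees. In
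degree 2, the approximation can be made among the structures compatible with
a given symplectic form. The perturbation cannot be avoided: when $b_2\neq0$,
the structures which decompose $H^2(M;\R)$ are nowhere dense in the
$C^\infty$ topology in dimensions $\geq6$, and in the $C^1$ topology in
dimensions $\geq12$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decomposition by type of the de Rham cohomology of a
compact almost complex manifold $(M,J)$. Li and Zhang \cite{LZ} introduced
the subgroups $H_J^+$ and $H_J^-$ of $H^2(M;\R)$, formed by the classes of
closed $J$-invariant and closed $J$-anti-invariant forms, and called $J$
{\it $C^\infty$-pure and full} when
\begin{equation}\label{deg2}
H^2(M;\R)=H_J^+\oplus H_J^-.
\end{equation}
The main theorem of Draghici, Li and Zhang \cite[Theorem 2.3]{DLZ} is that
(\ref{deg2}) always holds in dimension 4. In that dimension one has moreover
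$H_J^+=H^2(M;\R)$ for generic $J$ \cite{TWZZ}, also among the structures
compatible with a symplectic form \cite{TWZ}.

In higher dimensions, (\ref{deg2}) is known for K\"ahler manifolds and for
various special examples, notably solvmanifolds \cite{FT}, \cite{ATZ}. It can
fail in several ways. The two groups may intersect \cite{FT}. The
decomposition may fail for a complex structure, or be lost under a small
deformation \cite{AT}. For an almost K\"ahler structure the sum is direct
\cite{DLZ}, \cite{FT}, but it need not be all of $H^2(M;\R)$ \cite{ATZ}.
These results leave the following existence problem.

\begin{question}\label{exist}
Does every homotopy class of almost complex structures on a compact manifold
contain a $C^\infty$-pure and full structure? Is every symplectic form on a
compact manifold compatible with one?
\end{question}

We answer both parts affirmatively, in a stronger form. The paper is
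organized as follows.

\vspace{0.2cm}

In section 2 we prove the main result, Theorem \ref{main}. In any dimension,
an arbitrarily $C^0$-small perturbation of any almost complex structure
decomposes the real cohomology by type {\it in every degree}. No hypothesis
is made on the topology of $M$. The proof uses the holonomic approximation
theorem of Eliashberg and Mishachev \cite{EM}. We then show in Theorem
\ref{generic} that $H_J^+=H_J^-=0$ on an open dense set of structures in
every dimension $\geq6$. So the statement of \cite{DLZ} about {\it all} $J$
fails on every almost complex manifold of dimension $\geq 6$ with $b_2\neq0$.
The same theorem shows that $C^0$ cannot be replaced by $C^1$ in Theorem
\ref{main}.

\vspace{0.2cm}

Section 3 deals with symplectic forms. Taming is a $C^0$-open condition, so
it is covered by Theorem \ref{main}. Compatibility requires a different
construction, which starts from the approximately holomorphic sections of
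Donaldson \cite{D} and Auroux \cite{A1}. Theorem \ref{compatible} states that
on any compact symplectic manifold the compatible $J$ with $H_J^+=H^2(M;\R)$
are $C^0$-dense. We obtain this compatible version in degree 2 only, and the
paper ends with the corresponding question for the other degrees.

\vspace{0.2cm}

{\bf Convention:} $M$ is a compact connected manifold of dimension $2n$,
without boundary. All forms and almost complex structures are smooth,
whichever topology is used to compare them.

\section{Cohomology decomposition of almost complex $2n$-manifolds}

\subsection{The groups $H_J^{(p,q),(q,p)}$}

For $p\geq q$, let $H_J^{(p,q),(q,p)}\subset H^{p+q}(M;\R)$ consist of the
classes of closed real sections of $\Lambda_J^{p,q}+\Lambda_J^{q,p}$
(see \cite{LZ}, \cite{AT}). For $p+q=2$ these are the groups $H_J^\pm$.

\begin{definition}
(i) $J$ is $C^\infty$-pure and full in degree $k$ if
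\[H^k(M;\R)=\bigoplus_{p+q=k,\ p\geq q}H_J^{(p,q),(q,p)}.\]
(ii) A real form is central if its type is $(p,p)$ or $(p+1,p)+(p,p+1)$. We
call $J$ central if every real cohomology class, of every degree, contains a
closed central form.
\end{definition}

The next lemma is an instance of the duality between fullness and pureness
in \cite{LZ}, \cite{AT}.

\begin{lemma}\label{duality}
If $J$ is central, then $H_J^{(p,q),(q,p)}=0$ for $p-q\geq2$. Hence $J$ is
$C^\infty$-pure and full in every degree.
\end{lemma}

\begin{proof}
If $p-q\geq2$, the product of a form of type $(p,q)+(q,p)$ with a central
form of complementary degree has no $(n,n)$ component, so it is zero. The
claim follows from Poincar\'e duality.
\end{proof}

\subsection{The type decomposition of $H^*(M;\R)$}

\begin{theorem}\label{main}
Let $J_0$ be an almost complex structure on a compact manifold $M^{2n}$.
Every $C^0$-neighborhood of $J_0$ contains a central almost complex structure
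$J$. In particular, $J$ is $C^\infty$-pure and full in every degree, and
\[H_J^+=H^2(M;\R),\qquad H_J^-=0.\]
\end{theorem}

We shall make a collection of Thom forms central near the codimension one
skeleton of a triangulation. We also make $J$ integrable on a thin shell
inside each top simplex, where the forms can be cut off by means of
$\partial\bar\partial$-potentials. The tool for both steps is the following
case of the holonomic approximation theorem.

\begin{theorem}[{\cite[Theorem 3.1.1]{EM}}]\label{holonomic}
Let $A$ be a subcomplex of positive codimension in a smooth triangulation of
$M$, let $P$ be a manifold, and let $F$ be a section of the bundle
$J^1(M,P)\to M$ of 1-jets of maps. Given $\eps>0$, there are a diffeomorphism
$\varphi$ of $M$ which is $\eps$-close to the identity in $C^0$, an open
neighborhood $W$ of $\varphi(A)$, and a smooth map $W\to P$ whose 1-jet is
$\eps$-close to $F$ on $W$.
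\end{theorem}

Forms of degree $0$, $1$, $2n-1$ or $2n$ are always central. For the other
degrees we use a classical description of the cohomology.

\begin{lemma}\label{framed}
For $2\leq k\leq 2n-2$, the space $H^k(M;\R)$ is spanned by Poincar\'e duals
of closed immersed submanifolds with trivial normal bundle.
\end{lemma}

\begin{proof}
By Serre's theorem \cite{Se}, rational stable cohomotopy is rational
cohomology. So $H^k(M;\R)$ is spanned by classes coming from pointed maps of
the one-point compactification of $M\times\R^N$ to $S^{N+k}$. The preimage of
a regular value of such a map is a closed submanifold $Y\subset M\times\R^N$
with trivial normal bundle. Its projection $\pi:Y\to M$ represents the
Poincar\'e dual of the class. The bundles $TY\oplus\R^k$ and $\pi^*TM$ are
stably isomorphic and their rank exceeds $\dim Y$, so they are isomorphic. By
Hirsch's theorem \cite{Hi}, $\pi$ is homotopic to an immersion with trivial
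normal bundle.
\end{proof}

Fix finitely many such immersions $Y_\lambda\to M$, of codimensions
$k_\lambda$, whose duals span the cohomology in degrees $2,\dots,2n-2$. After
a perturbation, the immersion of $Y=\bigsqcup Y_\lambda$ is self-transverse.
Extend it to a local diffeomorphism
\[e:X=\bigsqcup_\lambda Y_\lambda\times\R^{k_\lambda}\longrightarrow M.\]
On each component write the fibre coordinate as $z\in\C^p$ if $k_\lambda=2p$,
and as $(z,t)\in\C^p\times\R$ if $k_\lambda=2p+1$. Let $X_\delta$ be the
closed tube of radius $\delta$ around $Y=Y\times0$.

Let $x\in M$ have preimages $y_1,\dots,y_l$ in $Y$, where $0\leq l\leq n$.
Choose an open neighborhood $U_x$ of $x$ and disjoint open sets $X^a\ni y_a$
in $X$, each mapped diffeomorphically onto $U_x$, such that
$Y\cap e^{-1}(U_x)\subset\bigcup X^a$. We call these the {\it sheets} over
$U_x$. A function or form on $X$ gives one on $U_x$ for each sheet, which we
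mark with the superscript $a$. By self-transversality, after shrinking $U_x$
the map
\[z_x=(z^1,\dots,z^l):U_x\longrightarrow\C^{m(x)}\]
is a submersion. In particular $m(x)\leq n$.

\begin{lemma}\label{formal}
There is a real endomorphism $\Phi$ of $TM$ such that, for every $x\in M$,
the map $dz_x\circ\Phi:T_xM\to\C^{m(x)}$ is $J_0$-complex linear and
surjective.
\end{lemma}

\begin{proof}
Consider $(1,0)$-forms $\theta$ on $(X,e^*J_0)$ which take values, on each
component, in the same space $\C^p$ as $z$. We first choose $\theta$ so that
$(\theta^1,\dots,\theta^l):T_xM\to\C^{m(x)}$ is surjective for every $x$.
Take a finite dimensional space of such forms in which the values at any $n$
distinct points of $Y$ can be prescribed freely. The $l$-tuples of distinct
points $y_a\in Y_{\lambda_a}$ with a common image form a manifold of
dimension
\[2n-\sum k_{\lambda_a}\leq 2n-2m,\qquad m=\sum\lfloor k_{\lambda_a}/2\rfloor.\]
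The non-surjective complex linear maps $\C^n\to\C^m$ have real codimension
$2(n-m+1)$. By Sard's theorem, almost every $\theta$ in our space has the
required property.

Since $z_x$ is a submersion, the equations $dz^a\circ\Phi=\theta^a$,
$1\leq a\leq l$, have a smooth solution on $U_x$. At any $x'\in U_x$ they
include the equations of all the preimages of $x'$ in $Y$. The equations are
affine in $\Phi$, so a partition of unity gives a global $\Phi$ which
satisfies at each point the equations of the preimages of that point.
\end{proof}

{\it Proof of Theorem \ref{main}.} Fix a $J_0$-Hermitian metric and
$0<\eps<1$. Call a complex structure $J$ on $T_xM$ {\it $\eps$-close} if
$\Lambda_J^{1,0}$ is the graph of a complex linear map
$\mu:\Lambda_{J_0}^{1,0}\to\Lambda_{J_0}^{0,1}$ of norm less than $\eps$. We
form convex combinations of $\eps$-close structures by combining the maps
$\mu$. A covector $\xi$ has type $(1,0)$ for $J$ exactly when
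$\xi^{0,1}=\mu(\xi^{1,0})$. Thus a covector of type $(1,0)$ for several
$\eps$-close structures has type $(1,0)$ for their convex combinations.

\vspace{0.2cm}

{\it Step 1: local complex structures near a skeleton.} For each $x$, Lemma
\ref{formal} allows us to choose a $\C^{n-m(x)}$-valued 1-form $\vartheta_x$
on $M$ such that $\Theta_x=(dz_x\circ\Phi,\vartheta_x)$ is a complex linear
isomorphism $T_xM\to\C^n$ at the point $x$. Choose an open set $V_x\ni x$,
with closure in $U_x$, such that on $\overline V_x$ the form $\Theta_x$ is
invertible and pulls back the structure of $\C^n$ to an $\eps$-close one.
Take a finite subcover $\{V_\nu\}$, and write $U_\nu$, $z_\nu$,
$\vartheta_\nu$, $\Theta_\nu$ for the corresponding objects. Let
$Q_\nu\subset U_\nu$ be a compact neighborhood of $\overline V_\nu$. By
compactness there is $\delta>0$ such that, for every $\nu$,
\begin{equation}\label{sheets}
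X_\delta\cap e^{-1}(Q_\nu)\ \text{ lies in the union of the sheets over }U_\nu.
\end{equation}

Triangulate $M$ so that each closed $2n$-simplex $\sigma$ lies in some
$V_{\nu(\sigma)}$, and let $A$ be the $(2n-1)$-skeleton. Apply Theorem
\ref{holonomic} with $P=M\times\prod_\nu\C^{n-m(x_\nu)}$, to the section whose
value at $x$ is the jet with target $(x,0)$ and derivative
$(\Phi,(\vartheta_\nu)_\nu)$. Replace the triangulation by its image under
$\varphi$. If the approximation is good enough, we still have
$\sigma\subset V_{\nu(\sigma)}$, and we obtain a neighborhood $W$ of $A$ and
a map $(h,(w_\nu)_\nu):W\to P$ with the following properties. The map
$h:W\to M$ is homotopic to the inclusion, $h(W\cap V_\nu)\subset Q_\nu$, and
\[(z_\nu\circ h,\,w_\nu):W\cap V_\nu\longrightarrow\C^n\]
is a local diffeomorphism which induces an $\eps$-close structure $J_\nu$.
The last property holds because the differential of this map is close to
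$\Theta_\nu$. Each $J_\nu$ is integrable, and $z_\nu\circ h$ is
$J_\nu$-holomorphic.

\vspace{0.2cm}

{\it Step 2: the structure $J$.} Choose $\chi\in C^\infty(M)$ equal to $1$
near $A$, with support $C\subset W$. The support $C'$ of $d\chi$ is a compact
subset of $W\setminus A$. The set $W\setminus A$ is the disjoint union of the
open sets $W\cap\operatorname{int}\sigma$. Let $J_*$ be the integrable
structure on it which equals $J_{\nu(\sigma)}$ on
$W\cap\operatorname{int}\sigma$. The open sets
\[M\setminus C,\qquad W\setminus A,\qquad (W\cap V_\nu)\setminus C'\]
cover $M$ and carry the structures $J_0$, $J_*$ and $J_\nu$ respectively.
Combine these with a subordinate partition of unity. The result is an
$\eps$-close almost complex structure $J$ such that

(a) $J=J_*$ near $C'$;

(b) at each $x\in C$, $J$ is a convex combination of structures $J_\nu$ with
$x\in V_\nu$.

\vspace{0.2cm}

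{\it Step 3: the central forms.} Fix $\lambda$, and put $k=k_\lambda$ and
$p=\lfloor k/2\rfloor\geq1$. Let $\tau$ be a real $(p,p)$-form on $\C^p$ of
integral $1$, supported in $|z|<\delta/2$. Solving a Poisson equation on
$\C^p$, write $\tau=i\partial\bar\partial\psi$ with $\psi$ a real
$(p-1,p-1)$-form. If $k$ is even, put $\gamma=1$. If $k$ is odd, let
$\gamma=b(t)\,dt$, where $b$ has integral $1$ and support in $|t|<\delta/2$.
Then $z^*\tau\wedge\gamma$ is a Thom form on $Y_\lambda\times\R^k$. Its
push-forward $\eta$ by $e$, obtained by summing over preimages, is a smooth
closed form dual to $\pm Y_\lambda$.

We claim that $h^*\eta$ is $J$-central at every $x\in C$. It is a sum of
terms indexed by points $y\in X_\delta$ with $e(y)=h(x)$. By (\ref{sheets}),
such a point $y$ lies in a sheet over $U_\nu$ for {\it every} $\nu$ with
$x\in V_\nu$. So, if $e^{-1}$ is the local inverse through $y$, the
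components of $d(z\circ e^{-1}\circ h)$ at $x$ have type $(1,0)$ for all
these $J_\nu$. By (b) they have type $(1,0)$ for $J$. The term indexed by $y$
is therefore a $(p,p)$-form, multiplied by a real 1-form when $k$ is odd.
This proves the claim.

On $M\setminus C'$ define $\beta=\chi\,h^*\eta$. As $\chi$ is locally
constant there, $\beta$ is closed and $J$-central. On
$W\cap\operatorname{int}\sigma$ define
\[\beta=\sum_a i\partial\bar\partial\big(\chi\,(z^a\circ h)^*\psi\big)\wedge h^*\gamma^a.\]
Here $\partial,\bar\partial$ refer to $J_*$, and the sum runs over the sheets
over $U_{\nu(\sigma)}$ which belong to $Y_\lambda\times\R^k$. This form is
closed and $J_*$-central, so by (a) it is $J$-central on $C'$. The two
definitions agree off $C'$, because the maps $z^a\circ h$ are
$J_*$-holomorphic and (\ref{sheets}) holds. We have thus defined a closed
$J$-central form $\beta$ on $M$.

Near $A$ we have $\beta=h^*\eta$, so $[\beta]$ and $[\eta]$ have the same
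restriction to $A$. Restriction to the $(2n-1)$-skeleton is injective on
$H^k$, hence $[\beta]=[\eta]$. The structure $J$ does not depend on
$\lambda$, so it is central. Lemma \ref{duality} gives the remaining
assertions. $\Box$

\begin{cor}
On a compact manifold, every almost complex structure is homotopic to one
which is $C^\infty$-pure and full in every degree, and every symplectic form
tames such a structure.
\end{cor}

\subsection{Generic structures in dimension at least 6}

We now show that the perturbation in Theorem \ref{main} is needed, and that
in general it cannot be $C^1$-small. Local obstructions to compatible
symplectic forms in these dimensions are well known (see for instance
\cite{Br}). The jet count below is of the kind used for pseudoholomorphic
submanifolds in \cite{K}.

\begin{theorem}\label{generic}
For each $n\geq3$ there is an integer $r$ such that, on any compact $M^{2n}$,
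the almost complex structures with $H_J^+=H_J^-=0$ contain a set which is
$C^r$-open and $C^\infty$-dense. For $n\geq6$ one can take $r=1$.
\end{theorem}

\begin{proof}
A closed 2-form which is not identically zero has constant rank $2q>0$ on
some open set. We count the $r$-jets of structures for which such a form is
invariant or anti-invariant. Put $D_r=\binom{r+2n}{2n}$.

The linear complex structures on $\R^{2n}$ form a manifold of dimension
$2n^2$. Let $\beta_q=\sum_{j\leq q}dx_j\wedge dy_j$, and let $C_q^+$, $C_q^-$
be the sets of linear complex structures for which $\beta_q$ is invariant,
respectively anti-invariant. Such a structure preserves $\ker\beta_q$, which
is a condition of codimension $2q(n-q)$. The structures allowed on the
quotient form finitely many orbits $Sp(2q,\R)/U(a,q-a)$, of dimension
$q^2+q$, in the first case. In the second case $q$ is even and they form one
orbit $Sp(2q,\R)/Sp(q,\C)$, of dimension $q^2$. So $C_q^\pm$ is empty or a
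semialgebraic submanifold of codimension at least
\[c_q=2q(n-q)+q^2-q=q(2n-q-1).\]

Let $\mathcal B_{q}^\pm$ be the set of $r$-jets at $0$ of almost complex
structures which admit a germ of closed invariant, respectively
anti-invariant, form of constant rank $2q$. By Darboux's theorem,
$\mathcal B_q^\pm$ is swept out from the jets of maps into $C_q^\pm$ by the
$(r+1)$-jets of diffeomorphisms. Hence it is semialgebraic.

A closed form of constant rank $2q$ can be written as
$\sum_{j\leq q}df_j\wedge dg_j$. It is also the differential of a 1-form with
no $dx_1$ component. So the $r$-jets of these forms make up a semialgebraic
set of dimension at most $e_qD_{r+1}$, where $e_q=\min(2q,2n-1)$. The linear
pairs $(\beta,J)$, with $\beta$ of rank $2q$ and of the given type, form a
bundle with fibre $C_q^\pm$ over the forms of rank $2q$. Thus, over a fixed
jet of $\beta$, the possible jets of $J$ have dimension at most
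$(2n^2-c_q)D_r$. It follows that
\[\operatorname{codim}\mathcal B_q^\pm\geq c_qD_r-e_qD_{r+1}.\]
Since $n\geq3$, we have $c_q\geq qn>2q$ for $q<n$, and $c_n=n(n-1)>2n-1$. So
$c_q>e_q$ for all $q$. As $D_{r+1}/D_r\to1$, we can fix $r$ for which all the
codimensions exceed $2n$.

The closure of $\bigcup\mathcal B_q^\pm$ is invariant under changes of
coordinates, and is a finite union of submanifolds of codimension greater
than $2n$. The structures on $M$ whose $r$-jets avoid it form a $C^r$-open
set $\mathcal U$, which is $C^\infty$-dense by Thom's transversality theorem.
For $J\in\mathcal U$, every closed invariant or anti-invariant 2-form is
zero. This proves the first assertion.

Next we check that $H^-_{J'}=0$ for all $J'$ which are $C^0$-close to a given
$J\in\mathcal U$. A non-zero anti-invariant form has rank at least $4$, so
$d$ has injective symbol on anti-invariant forms (compare \cite{HMT}). Its
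kernel on these forms is zero. Let $\alpha=\alpha^++\alpha^-$ be a closed
2-form, split according to $J$. The elliptic estimate gives
\[\|\alpha^-\|_{L^2}\leq C\|d\alpha^-\|_{H^{-1}}
=C\|d\alpha^+\|_{H^{-1}}\leq C'\|\alpha^+\|_{L^2}.\]
If $\alpha$ is $J'$-anti-invariant, then
$|\alpha^+|\leq C''\|J'-J\|_{C^0}|\alpha|$. So $\alpha=0$ when $J'$ is close
to $J$.

Finally let $n\geq6$. The Nijenhuis tensor $N:\Lambda^{1,0}\to\Lambda^{0,2}$,
$N\theta=(d\theta)^{0,2}$, depends linearly on the first derivatives of $J$
at a point, and it can take any value there. A real $(1,1)$-form $\beta$ of
rank $2q$ at that point can be written there as
$i\sum_{a\leq q}\pm\theta_a\wedge\bar\theta_a$. If $\beta$ is closed, then
\begin{equation}\label{nij}
0=(d\beta)^{0,3}=i\sum_{a\leq q}\pm N\theta_a\wedge\bar\theta_a .
\end{equation}
For a fixed value of $\beta$, this imposes $2\binom n3-2\binom{n-q}3$
independent real conditions on $N$. The values of rank $2q$ depend on
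$n^2-(n-q)^2$ parameters. Put $\phi(t)=2\binom t3-t^2$. The tensors $N$ for
which (\ref{nij}) has a non-zero solution therefore form a closed
semialgebraic set of codimension at least
\[\min_{1\leq q\leq n}\big(\phi(n)-\phi(n-q)\big)\geq4 .\]
Here we used that $\phi(t)\leq0$ for $0\leq t\leq5$, that $\phi(6)=4$, and
that $\phi(t)-\phi(t-1)=t^2-5t+3\geq17$ for $t\geq7$.

Choose finitely many closed embedded surfaces spanning $H_2(M;\R)$. The
structures whose Nijenhuis tensor avoids the above set along these surfaces
form a $C^1$-open and $C^\infty$-dense set. For them, each closed invariant
form vanishes along the surfaces, so $H_J^+=0$. It remains to intersect this
set with the $C^0$-neighborhood of $\mathcal U$ on which $H_J^-=0$.
\end{proof}

Together with \cite[Theorem 2.3]{DLZ}, this gives the exact range of the
four-dimensional statement.

\begin{cor}
Let $M$ be a compact manifold which admits almost complex structures. All of
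them satisfy (\ref{deg2}) if and only if $\dim M\leq4$ or $b_2(M)=0$. In
every other case, those which satisfy (\ref{deg2}) are $C^0$-dense and
$C^\infty$-nowhere dense.
\end{cor}

We have not determined the least possible $r$ for $n=3,4,5$.

\section{The decomposition when $J$ is compatible with a symplectic form}

\begin{theorem}\label{compatible}
Let $(M^{2n},\omega)$ be a compact symplectic manifold and let $J_0$ be
compatible with $\omega$. Every $C^0$-neighborhood of $J_0$ contains an
$\omega$-compatible $J$ with $H_J^+=H^2(M;\R)$ and $H_J^-=0$. In particular,
$J$ is $C^\infty$-pure and full.
\end{theorem}

The invariant forms will be curvature forms of line bundles. Locally they
will be pulled back from an explicit model by a Poisson map to $\C^m$.

\subsection{Poisson maps}

Let $\omega_0$ be the standard symplectic form on $\C^m$, and give $M$ the
metric $g_0=\omega(\cdot,J_0\cdot)$. For a real linear map
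$\ell:T_xM\to\C^m$, let $\ell'$ and $\ell''$ be its complex linear and
antilinear parts, and let $\ell^*$ be its real adjoint.

We call $\ell$ {\it Poisson} if $\ell J_0\ell^*=i$. Equivalently,
$\ker\ell$ is symplectic and $\ell$ maps its $\omega$-complement
symplectically onto $(\C^m,\omega_0)$. We call $\ell$ {\it $\eps$-complex} if
\[|\ell''^*v|<\eps\,|\ell'^*v|\quad\text{for all }v\neq0.\]
Equivalently, each non-trivial complex linear combination $\xi$ of the
components of $\ell$ satisfies $|\xi^{0,1}|<\eps|\xi^{1,0}|$. This condition
is open, it implies surjectivity when $\eps<1$, and it is preserved by
composition with complex linear surjections. We apply both terms to smooth
maps through their differentials. A {\it unitary projection} is a complex
linear $\ell$ with $\ell\ell^*=1$.

The complex linear part of $\ell J_0\ell^*$ is $iH$, where
\[H=\ell'\ell'^*-\ell''\ell''^*.\]
So $H=1$ if $\ell$ is Poisson. If $\ell$ is $\eps$-complex with
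$\eps\leq1/2$, then $H$ is positive definite and
\begin{equation}\label{unitary}
H^{-1/2}\ell\ \text{ is within $O(\eps)$ of a unitary projection,}
\end{equation}
with a constant depending only on $n$. Indeed, we may assume $H=1$, and then
$|v|\leq|\ell'^*v|\leq(1-\eps^2)^{-1/2}|v|$ and $\|\ell''\|\leq2\eps$.

The next lemma is a relative symplectic neighborhood theorem. It is close in
spirit to the regularization of symplectic normal crossing divisors in
\cite{TMZ}.

\begin{lemma}\label{straighten}
There are $\eps_0>0$ and $C\geq1$, depending only on $n$, with the following
property. Let $O\subset M$ be open and let $\zeta:O\to\C^m$ be $\eps$-complex
along $Z=\zeta^{-1}(0)$, with $\eps<\eps_0$. Suppose that $\zeta$ is Poisson
near $Z\setminus K$, where $K\subset Z$ is compact. Then there are a compact
set $Q\subset O$ and a map $\tilde\zeta:O\to\C^m$ with zero set $Z$, such
that $\tilde\zeta=\zeta$ outside $Q$, $\tilde\zeta$ is $C\eps$-complex on
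$Q$, and $\tilde\zeta$ is Poisson near $Z$.
\end{lemma}

\begin{proof}
We first make the map Poisson at the points of $Z$. By the implicit function
theorem there is a smooth matrix function $B(\Pi)$ of skew matrices $\Pi$
near $i$, with $B(i)=1$ and $B\Pi B^*=i$. For $x\in Z$ put $\ell=d\zeta_x$,
and evaluate $B$ at
\[\Pi=H^{-1/2}\ell J_0\ell^*H^{-1/2}=i+O(\eps).\]
Let $A_t(x)$, $0\leq t\leq1$, be a smooth concatenation of the paths
$H^{-s/2}$ and $(1-s+sB)H^{-1/2}$, $0\leq s\leq1$. Then $A_0=1$, the map
$A_1\ell$ is Poisson, and $A_t(x)=1$ for $x\notin K$. All the maps $A_t\ell$
are $C\eps$-complex. On the first path this holds because $H$ is complex
linear, and on the second it follows from (\ref{unitary}).

Let $Z'$ be a relatively compact open neighborhood of $K$ in $Z$. Use tubular
coordinates $(x,v)$ near $Z'$ in which $\zeta=v$. For small $\delta$, choose
a logarithmic cut-off $\kappa:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and
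to $0$ on $[\delta,\infty)$, with $|r\kappa'(r)|\leq\delta$. Put
\[\zeta_1(x,v)=A_{\kappa(|v|)}(x)\,v.\]
This changes $\zeta$ only on $K\times\{|v|\leq\delta\}$ and keeps the zero
set. On that compact set, $d\zeta_1$ differs from
$A_{\kappa(|v|)}(x)\,d\zeta_{(x,0)}$ by $O(\delta)$. So $\zeta_1$ is
$C\eps$-complex there if $\delta$ is small. It is Poisson at the points of
$Z$, and near $Z\setminus K$.

Now take new tubular coordinates near $Z'$, with $\zeta_1=v$, by lifting the
rays of $\C^m$ to the $\omega$-complement of $\ker d\zeta_1$. The closed form
$\omega-(\omega|_{Z'}\oplus\omega_0)$ vanishes at the points of $Z'$. It also
vanishes near $Z'\setminus K$, since there the lifts of the constant vector
fields are commuting Hamiltonian fields of linear functions of $\zeta_1$. Its
radial primitive is therefore $O(|v|^2)$ and vanishes near $Z'\setminus K$.
Moser's argument with this primitive gives a diffeomorphism near $Z'$ which
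identifies $\omega$ with the product form. It is tangent to the identity
along $Z'$ and equal to the identity near $Z'\setminus K$. Composing it with
the projection to $\C^m$, we get a Poisson map $\zeta_2=v+O(|v|^2)$ near
$Z'$, equal to $v$ near $Z'\setminus K$.

Choose $\chi\in C_c^\infty(Z')$ equal to $1$ near $K$, and
$\kappa_0\in C_c^\infty([0,1))$ equal to $1$ near $0$. Set
\[\tilde\zeta=\zeta_1+\chi(x)\,\kappa_0(|v|/\delta')\,(\zeta_2-\zeta_1).\]
This map is Poisson near $Z$. The correction is $O(|v|^2)$, is supported in
$|v|\leq\delta'$, and has differential $O(\delta')$. So the other assertions
hold for small $\delta'$.
\end{proof}

\subsection{Systems of sections}

Let $L_1,\dots,L_b$ be Hermitian line bundles on $M$. A {\it system} consists
of sections $s_{a0},\dots,s_{an}$ of $L_a$ without common zeros, for each
$a$. For a multi-index $\bm=(m_1,\dots,m_b)\in\{0,\dots,n\}^b$, put
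$|\bm|=\sum m_a$ and
\[O_\bm=\{s_{am_a}\neq0\text{ for all }a\},\qquad
\zeta_\bm=\Big(|s_{am_a}|\,\frac{s_{aj}}{s_{am_a}}\Big)_{a,\ j<m_a}
:O_\bm\to\C^{|\bm|}.\]
For $x\in M$ define $\bm(x)$ by $m_a(x)=\min\{j: s_{aj}(x)\neq0\}$. On
$O_\bm$ we have $\bm(x)\leq\bm$ in each entry, with equality exactly on
$Z_\bm=\zeta_\bm^{-1}(0)$.

\begin{lemma}\label{system}
For every $\eps>0$ there are line bundles $L_a$ whose Chern classes span
$H^2(M;\R)$, and a system such that, for every $x\in M$, the map
$\zeta_{\bm(x)}$ is Poisson and $\eps$-complex near $x$.
\end{lemma}

\begin{proof}
Call a system {\it $\eps$-regular} if $\zeta_{\bm(x)}$ is $\eps$-complex at
$x$ for every $x$. Call $x$ {\it standard} if $\zeta_{\bm(x)}$ is Poisson
near $x$.

Fix line bundles $E_1,\dots,E_b$ whose Chern classes span $H^2(M;\R)$, with
$E_1$ trivial. Choose a symplectic form $\omega'$ with rational class, close
to $\omega$, and an $\omega'$-compatible $J'$ close to $J_0$. Let $L$ be a
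Hermitian line bundle whose curvature is a positive multiple of $-i\omega'$,
and put $L_a=E_a\otimes L^k$. The classes $c_1(L_a)$ span $H^2(M;\R)$ for
every $k$.

We use the following theorem of Donaldson and Auroux (\cite{D}, \cite{A1}; it
is the case of the zero section in \cite[Theorem 1.1]{A2}). Norms refer to
the metric $k\,\omega'(\cdot,J'\cdot)$. A sequence of sections of
$E\otimes L^k$, with $E$ a fixed Hermitian bundle with connection, is
asymptotically holomorphic if the sections and their derivatives are $O(1)$,
while their $\bar\partial$ and its derivatives are $O(k^{-1/2})$. Given such
a sequence and $\delta>0$, there are $\eta>0$ and an asymptotically
holomorphic sequence $s$, within $\delta$ of it in $C^1$, which is
$\eta$-transverse to zero for large $k$. That is, $\nabla s$ has a right
inverse of norm less than $\eta^{-1}$ wherever $|s|\leq\eta$.

Start with $s_{aj}=0$, and apply this theorem in turn to each subfamily of
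the $s_{aj}$, viewed as a section of a direct sum. Take each perturbation
small enough to preserve the uniform transversality already obtained. For
dimension reasons, $n+1$ of the sections then have no common zero. The
differential of $\zeta_{\bm(x)}$ at $x$ is the covariant derivative of a
subfamily at one of its zeros. It is therefore $O(k^{-1/2})$-complex with
respect to $J'$. Taking $J'$ close to $J_0$ and then $k$ large, we obtain an
$\eps_1$-regular system for any prescribed $\eps_1>0$.

It remains to make all points standard. Suppose $\bm\leq\bl$. On
$O_\bm\cap O_\bl$ we have $\zeta_\bm=\pi\circ\zeta_\bl$, where for $j<m_a$
\[\pi(u)_{aj}=\begin{cases}u_{aj}\,|u_{am_a}|/u_{am_a}&\text{if }m_a<l_a,\\
u_{aj}&\text{if }m_a=l_a.\end{cases}\]
The phases of the $u_{am_a}$ Poisson commute with one another, and with the
retained coordinates and their conjugates. So $\pi$ is Poisson. Also, $d\pi$
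is a complex linear surjection at the zeros of $\pi$. Hence, for
$x\in O_\bl$:

(a) if $\zeta_\bl$ is Poisson near $x$, then $x$ is standard;

(b) if $\zeta_\bl$ is $\eps$-complex at $x$, then so is $\zeta_{\bm(x)}$.

\noindent By (a), the standard points form an open set.

Go through the multi-indices in order of decreasing $|\bm|$, making the
points of $Z_\bm$ standard at each step. When we reach $\bm$, the points of
$\overline{Z}_\bm\setminus Z_\bm$ have larger multi-index and are already
standard. So the set $K$ of non-standard points of $Z_\bm$ is compact. Apply
Lemma \ref{straighten} to $\zeta_\bm$ on $O_\bm$, and for $j<m_a$ replace
$s_{aj}$ by $\tilde\zeta_{aj}\,s_{am_a}/|s_{am_a}|$. The sections $s_{am_a}$
are unchanged, so we still have a system, with the same $O_\bm$ and $Z_\bm$.
All points of $Z_\bm$ are now standard. The sets $Z_{\bm'}$ treated earlier
do not meet $O_\bm$, before or after the change, and the system is unchanged
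near them. By (b), the regularity constant has grown by a factor of at most
$C$. There are $(n+1)^b$ steps and $b$ is independent of $\eps_1$, so it
suffices to start with $\eps_1$ small enough.
\end{proof}

\subsection{The curvature forms}

Let $\mathsf M$ be the convolution of $\max(v_0,\dots,v_n)$ with a mollifier
supported in $(-\frac12,\frac12)^{n+1}$. This is the regularized maximum of
\cite[Chapter I, \S5]{De}. It satisfies $\sum_j\partial_j\mathsf M=1$. It is
independent of $v_j$ as long as $v_j<\max v-1$, so some of the variables may
be allowed to equal $-\infty$.

Fix a smooth function $f$ on $(0,\infty)$ which equals $\log$ on $(0,1]$, is
constant on $[2,\infty)$, and satisfies $0\leq f'(\mu)\leq1/\mu$. Put
$f(0)=-\infty$. Given $\delta>0$, $T\geq2$, and numbers
$\mu_0,\dots,\mu_n\geq0$ which are not all zero, set
\begin{equation}\label{weights}
v_j=f(\mu_j/\delta)-jT,\qquad \rho_j=\partial_j\mathsf M(v_0,\dots,v_n).
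\end{equation}
The $\rho_j$ are smooth functions of $\mu$ with sum $1$, and $\rho_j$
vanishes near $\mu_j=0$. Suppose $\mu_l\geq2\delta$. Then $v_l$ is constant
and $v_j\leq v_l-T$ for $j>l$. In this region, therefore, $\rho_j=0$ for
$j>l$, and all the $\rho_j$ depend only on $\mu_0,\dots,\mu_{l-1}$.

Write the coordinates of $\C^l$ as $u_j=\sqrt{\mu_j}\,e^{i\theta_j}$,
$0\leq j<l$, and put $\mu_l=2\delta$. We obtain a smooth form
\[\eta_l=\sum_{j<l}d\rho_j\wedge d\theta_j\quad\text{on }\C^l.\]

\begin{lemma}\label{model}
Let $T$ be large. Near each point of $\C^l$ there is an $\omega_0$-compatible
almost complex structure $I$ for which $\eta_l$ is invariant, with
$|I-i|=O(e^{-T/2})$. The constants depend only on $n$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $j\leq l$ with $v_j\geq\max v-1$ at the given point.
Put $m=\max S$ and $S'=S\setminus\{l\}$. Near the point, $\mu_j>0$ for
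$j\in S$, and $\mathsf M$ depends only on the $v_j$ with $j\in S$. Thus
\begin{equation}\label{hessian}
\eta_l=\sum_{j,k\in S'}(\partial_j\partial_k\mathsf M)\,dv_k\wedge d\theta_j .
\end{equation}
For $j\in S$ with $j<m$, the inequality $v_m\geq v_j-1$ gives
\[f(\mu_j/\delta)\leq f(\mu_m/\delta)+1-T\leq\log2-1<0\]
at the point. So $\mu_j<\delta$, and $dv_j=d\mu_j/\mu_j$ nearby. Since
$f\leq\log$, we also get $\mu_j\leq e^{1-T}\mu_m$ at the point.

If $m=l$, put $c=0$. If $m<l$, put $c=1/\mu_m-dv_m/d\mu_m$, so that
$0\leq c\leq1/\mu_m$. For $j\in S'$ define
\[\alpha_j=dv_j+c\sum_{k\in S'}d\mu_k=\sum_{k\in S'}G_{jk}\,d\mu_k .\]
The matrix $G$ is symmetric, and $G_{mm}=1/\mu_m$ if $m<l$. The estimates
above give, near the point,
\begin{equation}\label{G}
\sqrt{\mu_j\mu_k}\;G_{jk}=\delta_{jk}+O(e^{-T/2}).
\end{equation}
In particular $G$ is positive definite. Define $I$ by the $(1,0)$-forms
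$\frac12\alpha_j+i\,d\theta_j$ for $j\in S'$, and $du_j$ for the other $j<l$.
The standard structure corresponds to $G=\operatorname{diag}(1/\mu_j)$, so
(\ref{G}) gives $|I-i|=O(e^{-T/2})$.

For any real symmetric matrix $R$, the form
$\sum R_{jk}\,\alpha_k\wedge d\theta_j$ is $I$-invariant, and it is positive
on the $S'$ coordinates when $R>0$. The choice $R=\frac12G^{-1}$ gives
$\frac12\sum_{j\in S'}d\mu_j\wedge d\theta_j$. Hence $I$ is compatible with
$\omega_0$. Finally, we may replace $dv_k$ by $\alpha_k$ in (\ref{hessian}).
This is clear if $m=l$. If $m<l$, it holds because $S'=S$ and
$\sum_{k\in S}\partial_j\partial_k\mathsf M=0$. So $\eta_l$ is $I$-invariant.
\end{proof}

{\it Proof of Theorem \ref{compatible}.} Take $\eps$ small, $T$ large, and a
system as in Lemma \ref{system}. Cover $M$ by finitely many open sets $U$,
each with a multi-index $\bl$ such that $\overline U\subset O_\bl$ and
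$\zeta_\bl$ is Poisson and $\eps$-complex on $U$. Choose $\delta$ so that
$|s_{al_a}|^2>2\delta$ on each $U$, for all $a$.

For each $a$, define $\rho_{aj}$ by (\ref{weights}) with $\mu_j=|s_{aj}|^2$.
On $\{s_{aj}\neq0\}$ there is a flat unitary connection on $L_a$ for which
$s_{aj}/|s_{aj}|$ is parallel. Combine these connections using the partition
of unity $\rho_{aj}$. The resulting curvature is $-i\beta_a$, where
\[\beta_a=\sum_jd\rho_{aj}\wedge d\arg s_{aj}\]
in any local unitary frame. So $\beta_a$ is closed and represents
$2\pi c_1(L_a)$. On $U$ use the frame $s_{al_a}/|s_{al_a}|$. We see that
$\beta_a$ is the pull-back by $\zeta_\bl$ of the form $\eta_{l_a}$ on the
$a$-th factor of $\C^{|\bl|}=\prod_a\C^{l_a}$.

Near a point of $U$, split $TM$ into $\ker d\zeta_\bl$ and its
$\omega$-complement. On the kernel, take the compatible complex structure
obtained from $\omega$ and $g_0$ by polar decomposition. On the complement,
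pull back the product of the structures given by Lemma \ref{model}. Since
$\zeta_\bl$ is Poisson, the sum is compatible with $\omega$, and every
$\beta_a$ is invariant under it. This construction would give $J_0$ if
$d\zeta_\bl$ were a unitary projection and the model structures were
standard. By (\ref{unitary}) and Lemma \ref{model}, the structure it gives is
within $O(\eps+e^{-T/2})$ of $J_0$.

Cover $M$ by the domains of finitely many such structures $J_\nu$, and take a
subordinate partition of unity $\chi_\nu$. The endomorphism
$P=\sum\chi_\nu J_\nu$ is invertible and skew-adjoint for the metric
$\omega(\cdot,P\cdot)$. Hence
\[J=P(-P^2)^{-1/2}\]
is an $\omega$-compatible almost complex structure, within $O(\eps+e^{-T/2})$
of $J_0$. Write $\beta_a=\omega(B_a\cdot,\cdot)$. The form $\beta_a$ is
invariant under a compatible structure exactly when $B_a$ commutes with that
structure. Now $B_a$ commutes with each $J_\nu$, hence with $P$ and with $J$.
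So all the $\beta_a$ are $J$-invariant, and $H_J^+=H^2(M;\R)$. For an almost
K\"ahler structure $H_J^+\cap H_J^-=0$, by \cite[Proposition 2.8]{DLZ} or
\cite[Proposition 3.2]{FT}. Therefore $H_J^-=0$. $\Box$

\subsection{The compatible cone and a question}

Let $\mathcal K_J^c$ be the cone of classes of $J$-compatible symplectic
forms. It is open in $H_J^+$, because positivity of invariant forms is an
open condition. Theorem \ref{compatible} thus gives the following.

\begin{cor}
Every compact symplectic manifold $(M,\omega)$ has a compatible $J$ for which
$\mathcal K_J^c$ is an open neighborhood of $[\omega]$ in $H^2(M;\R)$.
\end{cor}

\begin{remark}
{\rm A question of Draghici, Li and Zhang, discussed in \cite{ATZ}, asks
whether on almost K\"ahler nilmanifolds and solvmanifolds $C^\infty$-fullness
is equivalent to the property that $\omega^{n-2}\wedge\cdot$ takes harmonic
2-forms to harmonic forms. This property makes $[\omega]^{n-2}$ injective on
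$H^2$. Consider the product of the Kodaira--Thurston manifold $(N,\omega_N)$
with $T^2$. There is $0\neq a\in H^1(N)$ with $a\cup[\omega_N]=0$, and the
product symplectic class annihilates $a\cup H^1(T^2)$. By Theorem
\ref{compatible}, the equivalence fails on this nilmanifold if $J$ is not
required to be left-invariant. The argument says nothing about left-invariant
structures.}
\end{remark}

Theorem \ref{main} covers all degrees but preserves only taming, while
Theorem \ref{compatible} preserves compatibility but covers only degree 2. We
have not been able to prove their common generalization.

\begin{question}
Is every symplectic form on a compact manifold compatible with a central
almost complex structure?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} D. Angella, A. Tomassini, \textit{On cohomological decomposition
of almost-complex manifolds and deformations}, J. Symplectic Geom. 9 (2011),
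403--428, arXiv:0909.3604.

\bibitem{ATZ} D. Angella, A. Tomassini, W. Zhang, \textit{On cohomological
decomposability of almost-K\"ahler structures}, Proc. Amer. Math. Soc. 142
(2014), 3615--3630, arXiv:1211.2928.

\bibitem{A1} D. Auroux, \textit{Asymptotically holomorphic families of
symplectic submanifolds}, Geom. Funct. Anal. 7 (1997), 971--995.

\bibitem{A2} D. Auroux, \textit{Estimated transversality in symplectic
geometry and projective maps}, Symplectic geometry and mirror symmetry
(Seoul, 2000), 1--30, World Scientific, 2001, arXiv:math/0010052.

\bibitem{Br} R. Bryant, \textit{On the geometry of almost complex
6-manifolds}, Asian J. Math. 10 (2006), 561--605.

\bibitem{De} J.-P. Demailly, \textit{Complex analytic and differential
geometry}, online book, Institut Fourier, 2012.

\bibitem{D} S. K. Donaldson, \textit{Symplectic submanifolds and
almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

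\bibitem{DLZ} T. Draghici, T.-J. Li, W. Zhang, \textit{Symplectic forms and
cohomology decomposition of almost complex four-manifolds}, Int. Math. Res.
Not. 2010, no. 1, 1--17, arXiv:0812.3680.

\bibitem{EM} Y. Eliashberg, N. Mishachev, \textit{Introduction to the
$h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{TMZ} M. Farajzadeh Tehrani, M. McLean, A. Zinger, \textit{Normal
crossings singularities for symplectic topology}, Adv. Math. 339 (2018),
672--748.

\bibitem{FT} A. Fino, A. Tomassini, \textit{On some cohomological properties
of almost complex manifolds}, J. Geom. Anal. 20 (2010), 107--131.

\bibitem{HMT} R. Hind, C. Medori, A. Tomassini, \textit{On taming and
compatible symplectic forms}, J. Geom. Anal. 25 (2015), 2360--2374.

\bibitem{Hi} M. W. Hirsch, \textit{Immersions of manifolds}, Trans. Amer.
Math. Soc. 93 (1959), 242--276.

\bibitem{K} B. Kruglikov, \textit{Non-existence of higher-dimensional
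pseudoholomorphic submanifolds}, Manuscripta Math. 111 (2003), 51--69.

\bibitem{LZ} T.-J. Li, W. Zhang, \textit{Comparing tamed and compatible
symplectic cones and cohomological properties of almost complex manifolds},
Comm. Anal. Geom. 17 (2009), 651--683.

\bibitem{Se} J.-P. Serre, \textit{Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem{TWZZ} Q. Tan, H. Wang, Y. Zhang, P. Zhu, \textit{On cohomology of
almost complex 4-manifolds}, J. Geom. Anal. 25 (2015), 1431--1443,
arXiv:1112.0768.

\bibitem{TWZ} Q. Tan, H. Wang, J. Zhou, \textit{A note on the deformations of
almost complex structures on compact four-manifolds}, arXiv:1411.4103.

\end{thebibliography}
\end{document}
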